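\documentclass[11pt,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\Qp}{\mathcal Q_p}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{A short proof of the sharp estimates for the first Robin eigenvalue
of the anisotropic $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.}
On a bounded, anisotropic mean convex domain, Della Pietra and Piscitelli bounded
the first Robin eigenvalue of the anisotropic $p$-Laplacian from below by a
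one-dimensional eigenvalue, determined by the maximum of the stress function.
Their proof rests on the $\mathcal P$-function method. We give a short proof
which needs only the standard regularity of the stress function. It compares
a power of this function, suitably shifted, with one of its translates, and then
applies Young's inequality. The equation is never differentiated, and no barrier,
Hopf lemma or Robin eigenfunction is used. We also prove their upper bound for
negative boundary parameter, in a stronger form, and the optimality of both bounds.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives short proofs of two sharp bounds for the first Robin eigenvalue
\begin{equation}\label{eig}
\lambda_1(\beta,\Omega)=\inf_{\psi\in W^{1,p}(\Omega)\setminus\{0\}}
\frac{\displaystyle\int_\Omega F(\nabla\psi)^p\,dx
+\beta\int_{\de\Omega}|\psi|^pF(\nu)\,d\cH^{N-1}}
{\displaystyle\int_\Omega|\psi|^p\,dx}
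\end{equation}
of the operator $\Qp u=\dive\big(F(\nabla u)^{p-1}F_\xi(\nabla u)\big)$.
Here $1<p<+\infty$, $\beta\in\R$, and $\Omega\subset\R^N$, $N\ge2$, is a domain
with outer unit normal $\nu$. The function $F$ is a norm of class
$C^{3,\alpha}(\R^N\setminus\{0\})$, and the Hessian of $F^p$ is positive definite
away from the origin. We put $p'=p/(p-1)$. The remaining notation is explained in
Sections \ref{sec:not} and \ref{sec:1d}.

For $\beta>0$ the model results are the inradius bounds of Hersch \cite{H} and
Protter \cite{Pr} for the Dirichlet Laplacian on convex sets. They were extended
to $\Qp$ in \cite{DBG}, and to Robin conditions by Savo \cite{Sa} and by Li and
Wang \cite{LW}. A finer bound, which goes back to Payne \cite{Pa81} in the
Dirichlet case, involves the maximum $M(\Omega)$ of the stress function $w$,
defined by
\begin{equation}\label{tors}
-\Qp w=1\ \text{ in }\Omega,\qquad w=0\ \text{ on }\de\Omega.
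\end{equation}
The Robin version is due to Sperb \cite{Sp} for the Laplacian, and to Della Pietra
and Piscitelli \cite[Theorem 1.1]{DP} in general. To state it, for $\beta,r>0$
let $\mu_1(\beta,r)$ be the first positive root $\mu$ of
\begin{equation}\label{rootpos}
\frac{\mu}{p-1}=\frac{\beta^{p'}}
{\cos_p^{-p}\Big(\big(\frac{\mu}{p-1}\big)^{1/p}r\Big)-1}.
\end{equation}

\begin{thm}\label{main1}
Let $\Omega\subset\R^N$ be a bounded $C^2$ domain whose boundary has anisotropic
mean curvature $\cH_F\ge0$, and let $\beta>0$. Then
\[
\lambda_1(\beta,\Omega)\ge\mu_1(\beta,s_0),\qquad
s_0=s_0(\Omega)=(p'M(\Omega))^{1/p'}.
\]
The bound is optimal: equality holds on infinite slabs, and is approached by
smooth bounded convex domains.
\end{thm}

The difficulty lies in the gradient estimate
\begin{equation}\label{pfun}
F(\nabla w)^p\le p'(M(\Omega)-w),
\end{equation}
which \cite{DP} quotes from \cite{DGG,DBG}. There it is obtained by the
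$\mathcal P$-function method. One starts from a differential inequality of Cozzi,
Farina and Valdinoci \cite{CFV}, found by differentiating the equation, and then
examines the critical set, the boundary and the case of constant $\mathcal P$.
In \cite{DP}, estimate \eqref{pfun} is used to build a supersolution, which is
then compared with a positive first eigenfunction.

We use none of these results. For $r>s_0$, we extend
$s=(r^{p'}-p'w)^{1/p'}$ by the constant $r$ outside $\Omega$, and show that it is
$1$-Lipschitz for the polar norm $F^o$ (Proposition \ref{lip}). If it were not,
$s(x)-s(y)-LF^o(x-y)$ would have a positive maximum for some $L>1$. When
$x\in\Omega$, the equation for $s$ rules this out at once. When $x\notin\Omega$,
a translated sublevel set of $s$ touches $\de\Omega$ from inside. It is therefore
mean convex at the contact point, which again contradicts the equation.
A short computation with a vector field then bounds the quotient in
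\eqref{eig} for every $\psi$.

Doubling the variables is a classical way to prove Lipschitz estimates; see
\cite{IL}, and \cite{AC} for parabolic problems on anisotropic mean convex
domains. The closest work is that of Andrews and Xiong \cite{AX}, from which we
take the idea of replacing the $\mathcal P$-function by a two-point function.
Their last section treats Dirichlet problems, by way of estimates near the
boundary, and also anisotropic equations in Euclidean domains. So neither
\eqref{pfun} nor the two-point method is new. Two features make the present
argument short. The slope $L>1$ already gives strict inequalities, so no
perturbed one-dimensional solution is needed. The constant extension of $s$ turns
the boundary analysis into a single tangency, so no boundary estimate is needed.
Bounding eigenvalues by vector fields is the method of \cite{H,Pr} (see
\cite{D26} for a recent nonlinear application), and our field is the Riccati form
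of the supersolution of \cite{Sp,DP}.

The same proof gives a bound in terms of the anisotropic inradius $R_F(\Omega)$.
It slightly improves \cite[Corollary 1.3]{DP}, where $\beta^{-1/(p-1)}$ carries
the factor $\pi_p/2>1$.

\begin{cor}\label{cor}
In the setting of Theorem \ref{main1}, $s_0\le R_F(\Omega)$ and
\[
\lambda_1(\beta,\Omega)\ge(p-1)\Big(\frac{\pi_p}{2}\Big)^p
\Big(R_F(\Omega)+\beta^{-\frac1{p-1}}\Big)^{-p}.
\]
\end{cor}

The inequality $s_0\le R_F(\Omega)$ is known from \cite{DGG}.

For $\beta<0$ the one-dimensional eigenvalue is an upper bound. In this case
$\mu_1(\beta,r)$ denotes the unique negative root $\mu$ of
\begin{equation}\label{rootneg}
-\frac{\mu}{p-1}=\frac{|\beta|^{p'}}
{1-\cosh_p^{-p}\Big(\big(\frac{-\mu}{p-1}\big)^{1/p}r\Big)}.
\end{equation}
We write $P_F(\Omega)=\int_{\de\Omega}F(\nu)\,d\cH^{N-1}$.

\begin{thm}\label{main2}
Let $\Omega$ be as in Theorem \ref{main1}, and let $\beta<0$. Then
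\[
\lambda_1(\beta,\Omega)\le\mu_1(\beta,r)<(1-p)|\beta|^{p'}
\qquad\text{for every } r\ge|\Omega|/P_F(\Omega),
\]
and in particular for $r=R_F(\Omega)$. For this last choice, the first inequality
is an equality on infinite slabs.
\end{thm}

The choice $r=R_F(\Omega)$ gives \cite[Theorem 1.4 and Corollary 1.5]{DP}; see
\cite{Sa} for the Laplacian. For convex domains, the choice
$r=|\Omega|/P_F(\Omega)$ appears in \cite{D24}. As in \cite{DP,D24}, we use a
function of the distance to the boundary. Inserting it directly in \eqref{eig}
lets us do without the analysis of the cut locus in \cite{CM}.

Section \ref{sec:not} fixes the notation and lists the standard facts we use.
Section \ref{sec:1d} describes $\mu_1$. Section \ref{sec:comp} contains two
comparison results, one for each sign of $\beta$, and Section \ref{sec:main}
deduces the theorems and their optimality.

\section{Notation and preliminaries}\label{sec:not}

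\subsection{The Finsler norm}
The polar norm $F^o(h)=\sup_{\xi\ne0}h\cdot\xi/F(\xi)$ is of class $C^2$ away from
the origin, and its polar is $F$. For $\xi,h\ne0$,
\begin{equation}\label{dual}
F_\xi(\xi)\cdot\xi=F(\xi),\qquad F^o(F_\xi(\xi))=F(F^o_\xi(h))=1,\qquad
F_\xi(F^o_\xi(h))=\frac{h}{F^o(h)}.
\end{equation}
Put $A(\xi)=F(\xi)^{p-1}F_\xi(\xi)$ and $A(0)=0$, so that $\Qp u=\dive A(\nabla u)$.
The map $A$ is odd and positively $(p-1)$-homogeneous, its Jacobian matrix $DA$ is
positive definite away from the origin, and
\[
A(\xi)\cdot\xi=F(\xi)^p,\qquad F^o(A(\xi))=F(\xi)^{p-1}.
\]
The Wulff shape of center $x$ and radius $t$ is
$\mathcal W_t(x)=\{z:F^o(z-x)<t\}$. The distance
$d_F(x)=\min_{y\in\de\Omega}F^o(x-y)$ is Lipschitz, with $F(\nabla d_F)\le1$ a.e.
Its maximum in $\overline\Omega$ is the inradius $R_F(\Omega)$.

\subsection{Anisotropic curvatures}
Let $U$ be an open set which is of class $C^2$ near a boundary point. Its
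anisotropic principal curvatures $\kappa_1\le\dots\le\kappa_{N-1}$ at that point
are the eigenvalues of $d(F_\xi(\nu))=F_{\xi\xi}(\nu)\,d\nu$ on the tangent space,
and $\cH_F=\sum_i\kappa_i$. On $\de\mathcal W_t(x)$ we have
$F_\xi(\nu(z))=(z-x)/t$, so all the curvatures equal $1/t$.

The matrix $F_{\xi\xi}(\nu)$ annihilates $\nu$ and is positive definite on the
tangent space. If $B$ is its square root, the $\kappa_i$ are thus the eigenvalues
of the symmetric map $B\,d\nu\,B$. The usual comparison of second fundamental
forms now gives the following fact.

\medskip\noindent\textbf{Tangency.}
\emph{Suppose that $U\subset V$ share a boundary point, near which both are of
class $C^2$. At that point they have the same outer normal, and
$\kappa_i(U)\ge\kappa_i(V)$ for all $i$.}
\medskip

Next, let $f$ be $C^2$ near $y$, with $\nabla f(y)\ne0$. The anisotropic mean
curvature of $\{f<f(y)\}$ at $y$ is $H=\tr(F_{\xi\xi}(\nabla f)\nabla^2f)$.
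Setting $e=F_\xi(\nabla f)$, we therefore have at $y$
\begin{equation}\label{split}
\Qp f=\tr\big(DA(\nabla f)\nabla^2f\big)
=F(\nabla f)^{p-1}H+(p-1)F(\nabla f)^{p-2}\,\nabla^2f\,e\cdot e.
\end{equation}

\subsection{The stress function}
Let $\Omega$ be any bounded $C^2$ domain. The weak solution
$w\in W_0^{1,p}(\Omega)$ of \eqref{tors} is nonnegative and continuous in
$\overline\Omega$, and its gradient is locally H\"older continuous in $\Omega$
\cite{To,Li}. On the open set $\{\nabla w\ne0\}$ the equation is locally uniformly
elliptic, and $w$ is of class $C^2$ there \cite[Chapters 6 and 8]{GT}. These facts
do not involve curvature, and they are all that we take from the theory of elliptic
equations.

\section{The one-dimensional problem}\label{sec:1d}
The functions $\cos_p$, on $[0,\pi_p/2]$, and $\cosh_p$, on $[0,+\infty[$, are the
inverses of
\[
\arccos_p c=\int_c^1\frac{dt}{(1-t^p)^{1/p}}\quad(0\le c\le1)
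\qquad\text{and}\qquad
\int_1^c\frac{dt}{(t^p-1)^{1/p}}\quad(c\ge1),
\]
where $\pi_p=2\arccos_p0$. Given $\mu\neq0$, we write $k=(|\mu|/(p-1))^{1/p}$.

\begin{prop}\label{time}
For $\beta>0$, the function
\[
T(\mu)=\int_0^\beta\frac{d\tau}{\mu+(p-1)\tau^{p'}}
\]
is a decreasing bijection of $]0,+\infty[$ onto itself, and its inverse is
$r\mapsto\mu_1(\beta,r)$.
\end{prop}

\begin{proof}
$T$ is continuous and strictly decreasing. It tends to $0$ as $\mu\to+\infty$ and,
since $p'>1$, to $+\infty$ as $\mu\to0$. The substitution
$\tau^{p'}=k^p(c^{-p}-1)$ gives
\begin{equation}\label{Tarc}
kT(\mu)=\arccos_p\Big(\big(1+\beta^{p'}k^{-p}\big)^{-1/p}\Big)<\frac{\pi_p}{2}.
\end{equation}
In the range $kr<\pi_p/2$, equation \eqref{rootpos} is therefore equivalent to
$T(\mu)=r$. The solution of $T(\mu)=r$ lies in this range, so it is the first
positive root.
\end{proof}

Inverting $\theta\mapsto\int_0^\theta(\mu+(p-1)\tau^{p'})^{-1}d\tau$, we obtain for
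each $\mu>0$ a function $\theta\in C^1([0,T(\mu)])$ with
\begin{equation}\label{ric}
\theta'=\mu+(p-1)\theta^{p'},\qquad \mu t\le\theta(t)\le\beta.
\end{equation}
This is all that the inequality in Theorem \ref{main1} requires.

For $\beta<0$, equation \eqref{rootneg} reads
$k^p(1-\cosh_p^{-p}(kr))=|\beta|^{p'}$. The left side increases from $0$ to
$+\infty$ with $k$, so there is exactly one root, and it satisfies
$k^p>|\beta|^{p'}$.

Finally, let $\mu=\mu_1(\beta,r)$. On $[-r,r]$, put $X(t)=\cos_p(k|t|)$ if $\beta>0$,
and $X(t)=\cosh_p(k|t|)$ if $\beta<0$. Then $X$ is positive and of class $C^1$, with
$|X'|^p=k^p|1-X^p|$. Differentiating, and using \eqref{rootpos} or
\eqref{rootneg}, we find
\begin{equation}\label{ode}
(|X'|^{p-2}X')'=-\mu X^{p-1},\qquad X'(0)=0,\qquad
|X'(r)|^{p-2}X'(r)=-\beta X(r)^{p-1}.
\end{equation}

\section{Comparison results}\label{sec:comp}
In this section $\Omega$ is a bounded $C^2$ domain with $\cH_F\ge0$. Fix $r>s_0$
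and define
\begin{equation}\label{defs}
s=(r^{p'}-p'w)^{1/p'}\ \text{ in }\Omega,\qquad s=r\ \text{ in }\R^N\setminus\Omega.
\end{equation}
Then $s$ is continuous in $\R^N$, and $0<\min s\le s\le r$. It is of class $C^1$ in
$\Omega$, and $C^2$ where $\nabla s\neq0$. Since $\nabla w=-s^{p'-1}\nabla s$ and
$(p'-1)(p-1)=1$, equation \eqref{tors} becomes $\dive(sA(\nabla s))=1$, that is,
\begin{equation}\label{eqs}
\Qp s=\frac{1-F(\nabla s)^p}{s}\qquad\text{weakly in }\Omega.
\end{equation}

\begin{prop}\label{lip}
For all $x,y\in\R^N$ we have $s(x)-s(y)\le F^o(x-y)$. In particular,
$F(\nabla s)\le1$ in $\Omega$.
\end{prop}

\begin{proof}
Suppose not. Then, for some $L>1$, the function $s(x)-s(y)-LF^o(x-y)$ is positive
somewhere. Wherever it is positive, $y\in\Omega$ and $F^o(x-y)<r$. Hence it attains
its maximum, at a pair $(x,y)$ with $y\in\Omega$, $s(y)<s(x)$ and $h:=x-y\ne0$.

We first move $y$ alone. The function $z\mapsto s(z)+LF^o(x-z)$ is minimal at $y$,
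so $\nabla s(y)=LF^o_\xi(h)$. By \eqref{dual}, $F(\nabla s(y))=L$ and
$F_\xi(\nabla s(y))=h/F^o(h)$. In particular, $s$ is $C^2$ near $y$. Moreover,
$F^o(x-z)$ is affine near $y$ on the line through $x$ and $y$, and therefore
\begin{equation}\label{radial}
\nabla^2s(y)\,h\cdot h\ge0.
\end{equation}
Moving both points together gives
\begin{equation}\label{transl}
s(z+h)-s(z)\le s(x)-s(y)\qquad\text{for all }z\in\R^N,
\end{equation}
with equality at $z=y$.

\emph{Case 1: $x\in\Omega$.} By \eqref{transl}, $\nabla s(x)=\nabla s(y)\neq0$, and
then $\nabla^2s(x)\le\nabla^2s(y)$. Since $DA$ is positive definite, \eqref{eqs}
gives
\[
\frac{1-L^p}{s(x)}=\Qp s(x)\le\Qp s(y)=\frac{1-L^p}{s(y)}.
\]
This is impossible, because $L>1$ and $0<s(y)<s(x)$.

\emph{Case 2: $x\notin\Omega$.} Let $U=\{s<s(y)\}$. For $z\in U$, \eqref{transl}
gives $s(z+h)<r$, so $U+h\subset\Omega$. As $\nabla s(y)\ne0$, the point $x$ lies on
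the boundary of $U+h$, and hence on $\de\Omega$. By tangency, the anisotropic mean
curvature of $U$ at $y$ is at least $\cH_F(x)\ge0$. Together with \eqref{radial},
this shows that both terms on the right of \eqref{split} are nonnegative for $f=s$.
Thus $0\le\Qp s(y)=(1-L^p)/s(y)<0$, again a contradiction.
\end{proof}

The second comparison is used only for $\beta<0$. Its proof is the argument of
Heintze and Karcher \cite{HK}, in the anisotropic form of \cite{HLMG}.

\begin{prop}\label{tube}
For every continuous $f\ge0$,
\[
\int_\Omega f(d_F)\,dx\le P_F(\Omega)\int_0^{R_F(\Omega)}f(t)\,dt.
\]
\end{prop}

\begin{proof}
Put $\Phi(y,t)=y-tF_\xi(\nu(y))$. Let $E$ be the relatively closed set of those
$(y,t)\in\de\Omega\times\,]0,R_F(\Omega)]$ for which
$\mathcal W_t(\Phi(y,t))\subset\Omega$. Given $x\in\Omega$, the Wulff shape of center
$x$ and radius $t=d_F(x)$ touches $\de\Omega$ at some point $y$. The normals agree
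there, so $x=\Phi(y,t)$. Hence $\Phi(E)=\Omega$.

For $(y,t)\in E$, the set $\mathcal W_t(\Phi(y,t))$ touches $\de\Omega$ at $y$. So
$d_F(\Phi(y,t))=t$ and, by tangency, $\kappa_i(y)\le1/t$. Since
$F_\xi(\nu)\cdot\nu=F(\nu)$, the Jacobian of $\Phi$ on $E$ is
\[
F(\nu)\prod_{i=1}^{N-1}(1-t\kappa_i)\le F(\nu)\,e^{-t\cH_F}\le F(\nu).
\]
The area formula gives the claim.
\end{proof}

\section{Proof of the main results}\label{sec:main}
We first prove the inequalities. Their optimality is Proposition \ref{opt}.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $0<\mu<\mu_1(\beta,s_0)$. By Proposition \ref{time}, $r:=T(\mu)>s_0$. With $s$ as
in \eqref{defs} and $\theta$ as in \eqref{ric}, set
\[
Z=\theta(s)A(\nabla s),\qquad q=F(\nabla s)^p\qquad\text{in }\Omega.
\]
Proposition \ref{lip} says that $q\le1$, so $F^o(Z)=\theta(s)q^{1/p'}\le\beta$. By
\eqref{eqs} and \eqref{ric}, the weak divergence of $Z$ is bounded, and
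\begin{equation}\label{divZ}
\begin{split}
\dive Z&=\theta'(s)\,q+\frac{\theta(s)}{s}(1-q)\\
&\ge\big(\mu+(p-1)\theta(s)^{p'}\big)q+\mu(1-q)=\mu+(p-1)F^o(Z)^{p'}.
\end{split}
\end{equation}
For $\psi\in C^1(\overline\Omega)$, Young's inequality gives
\[
p|\psi|^{p-1}F^o(Z)F(\nabla\psi)\le F(\nabla\psi)^p+(p-1)|\psi|^pF^o(Z)^{p'},
\]
and so \eqref{divZ} implies
\begin{equation}\label{young}
\mu|\psi|^p-F(\nabla\psi)^p\le\dive(|\psi|^pZ).
\end{equation}
Multiply by $\min\{1,\delta/\eps\}$, where $\delta$ is the Euclidean distance to
$\de\Omega$, integrate by parts, and let $\eps\to0$. Since $F^o(Z)\le\beta$,
\[
\int_\Omega\big(\mu|\psi|^p-F(\nabla\psi)^p\big)dx
\le\lim_{\eps\to0}\frac\beta\eps\int_{\{\delta<\eps\}}|\psi|^pF(\nabla\delta)\,dx
=\beta\int_{\de\Omega}|\psi|^pF(\nu)\,d\cH^{N-1}.
\]
By density, $\lambda_1(\beta,\Omega)\ge\mu$. Now let $\mu\uparrow\mu_1(\beta,s_0)$.
\end{proof}

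\begin{proof}[Proof of Corollary \ref{cor}]
Apply Proposition \ref{lip} with $y$ a maximum point of $w$, and $x\in\de\Omega$
realizing $d_F(y)$. This gives $r-(r^{p'}-s_0^{p'})^{1/p'}\le R_F(\Omega)$, and
letting $r\downarrow s_0$ we get $s_0\le R_F(\Omega)$. Next, take
$\mu=\mu_1(\beta,s_0)$. Formula \eqref{Tarc}, with $+\infty$ in place of $\beta$,
yields
\[
\frac{\pi_p}{2k}=\int_0^{+\infty}\frac{d\tau}{\mu+(p-1)\tau^{p'}}
\le s_0+\int_\beta^{+\infty}\frac{d\tau}{(p-1)\tau^{p'}}
=s_0+\beta^{-\frac1{p-1}}.
\]
It remains to recall that $\lambda_1(\beta,\Omega)\ge\mu=(p-1)k^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $P=P_F(\Omega)$. Proposition \ref{tube} with $f=1$ shows that
$R_F(\Omega)\ge|\Omega|/P$. Fix $r\ge|\Omega|/P$, and let $\mu=\mu_1(\beta,r)$ and $X$
be as in \eqref{ode}. We saw in Section \ref{sec:1d} that $\mu<(1-p)|\beta|^{p'}$.
On $[0,r]$,
\[
g:=\big(X(X')^{p-1}\big)'=(X')^p+|\mu|X^p\ge|\mu|=g(0).
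\]
Take $\psi=X((r-d_F)_+)$, and apply Proposition \ref{tube} to
$f(t)=g((r-t)_+)-|\mu|$. We obtain
\[
\begin{split}
\int_\Omega\big(F(\nabla\psi)^p+|\mu|\psi^p\big)dx
&\le|\mu||\Omega|+P\int_0^r(g-|\mu|)\,dt\\
&\le P\int_0^rg\,dt=|\beta|PX(r)^p
=|\beta|\int_{\de\Omega}\psi^pF(\nu)\,d\cH^{N-1}.
\end{split}
\]
So the quotient of $\psi$ in \eqref{eig} is at most $\mu$.
\end{proof}

We turn to optimality. Write $x=(x_1,x')$ and $t=x_1/F(e_1)$, and consider the slab
$S_r=\{|t|<r\}$. In it $d_F=r-|t|$, and the stress function is
$(r^{p'}-|t|^{p'})/p'$. Thus $s_0(S_r)=R_F(S_r)=r$.

\begin{prop}\label{opt}
For all $r>0$ and $\beta\ne0$, we have $\lambda_1(\beta,S_r)=\mu_1(\beta,r)$. If
$\beta>0$ and $\Omega_j$ are smooth bounded convex domains with
$S_r\cap\{|x'|<j\}\subset\Omega_j\subset S_r$, then
\[
\lim_{j\to+\infty}\frac{\lambda_1(\beta,\Omega_j)}{\mu_1(\beta,s_0(\Omega_j))}=1.
\]
\end{prop}

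\begin{proof}
Let $\mu=\mu_1(\beta,r)$ and $X$ be as in \eqref{ode}. The function
$\vartheta=-|X'|^{p-2}X'/X^{p-1}$ satisfies
$\vartheta'=\mu+(p-1)|\vartheta|^{p'}$ and $\vartheta(\pm r)=\pm\beta$. For
$Z=\vartheta(t)F_\xi(e_1)$ we therefore have $\dive Z=\mu+(p-1)F^o(Z)^{p'}$ in $S_r$,
and $Z\cdot\nu=\beta F(\nu)$ on $\de S_r$. Hence \eqref{young} holds. Integrating it
for $C^1$ functions $\psi$ with bounded support, which are dense, we get
$\lambda_1(\beta,S_r)\ge\mu$.

Conversely, fix a nonzero $\chi\in C_c^1(\{|x'|<1\})$ and put
$\psi_j=X(t)\chi(x'/j)$. Then
$\nabla\psi_j=X'(t)\chi(x'/j)\,e_1/F(e_1)+O(1/j)$ uniformly. So the quotient
\eqref{eig} of $\psi_j$ on $S_r$ tends to
\[
\frac{\int_0^r|X'|^p\,dt+\beta X(r)^p}{\int_0^rX^p\,dt},
\]
which equals $\mu$ by \eqref{ode}. This proves the first claim.

The function $\psi_j$ has the same quotient on $\Omega_j$ as on $S_r$. Moreover,
$s_0(\Omega_j)\le R_F(\Omega_j)\le r$ by Corollary \ref{cor}. For $\beta>0$,
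Proposition \ref{time} and Theorem \ref{main1} thus give
\[
\mu\le\mu_1(\beta,s_0(\Omega_j))\le\lambda_1(\beta,\Omega_j)\le\mu+o(1).\qedhere
\]
\end{proof}

\begin{rem}
For $\beta<0$ we state optimality on the slab itself. The formulation by long boxes
in \cite[Proposition 5.1]{DP} does not hold for this sign. Indeed, for the Euclidean
Laplacian, separation of variables shows that the first eigenvalue of
$]-r,r[\,\times\,]-\ell,\ell[^{N-1}$ is $\mu_1(\beta,r)+(N-1)\mu_1(\beta,\ell)$. As
$\ell\to+\infty$, this tends to $\mu_1(\beta,r)-(N-1)\beta^2$.
\end{rem}

\end{document}
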